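\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mansfield's theorem by a corner argument]
{Mansfield's imprimitivity theorem for Fell bundles by a corner argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaliszewski, Muhly, Quigg and Williams proved that
$C^*(\BB)\rtimes_\delta G\rtimes H$ is Morita equivalent to
$C^*(\BB\times G/H)$ for a Fell bundle $\BB$ over a locally compact group $G$
and any closed subgroup $H$. Their proof rests on the disintegration and
equivalence theorems for Fell bundles over groupoids. We give an elementary
proof from the universal properties of the two algebras. Its main step is a
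one-line formula that extends a covariant representation from an invariant
corner. Separability and saturation are not needed.
\end{abstract}

\maketitle

\section{Introduction}

We prove the following theorem. All crossed products and cross-sectional
algebras in it are the full ones, and $\sim$ denotes Morita equivalence.

\begin{mainthm}
Let $\BB=(B_s)_{s\in G}$ be a Fell bundle over a locally compact group $G$,
let $\delta$ be the canonical coaction of $G$ on $C^*(\BB)$, and let $H$ be a
closed subgroup of $G$. Then
\[
C^*(\BB)\rtimes_\delta G\rtimes_{\hat\delta|}H\ \sim\ C^*(\BB\times G/H).
\]
\end{mainthm}

\subsection*{Previous results}
Mansfield's original theorem \cite{Man} concerns reduced coactions and amenable
normal subgroups. It was extended to arbitrary closed subgroups for reduced
crossed products in \cite{EKR,aHR}, and to full crossed products for maximal
coactions and normal subgroups in \cite{KQ}. The theorem above is due to
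Echterhoff and Quigg \cite{EQ} for discrete $G$. For separable saturated
bundles over second countable groups it is due to Kaliszewski, Muhly, Quigg and
Williams \cite[Theorem~3.1]{KMQW}.

The proof in \cite{KMQW} is a short chain of substantial results: the
one-sided action theorem of \cite{KMQW2}, the isomorphism theorems
\cite[Theorems 5.1 and 7.1]{KMQW1}, and the Yamagami--Muhly--Williams
equivalence theorem \cite[Theorem~6.4]{MW}. The last of these needs the
disintegration theorem \cite[Theorem~4.13]{MW} and a construction of special
approximate identities.

Later, Buss and Echterhoff \cite{BE1} used their theory of weakly proper actions
to show that the left-hand algebra, for any coaction, is Morita equivalent to a
universal generalized fixed-point algebra. To deduce the theorem one must still
identify that algebra with $C^*(\BB\times G/H)$. They settle the case $H=G$ for
arbitrary Fell bundles in \cite{BE2}. Buss, Holkar and Meyer \cite{BHM} have
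recently given a new and more general treatment of disintegration.

\subsection*{What is new}
The contribution of this note is a proof that uses none of the results above.
For a $C^*$-algebra $P$ with an action of $G$, let $P\boxtimes\BB$ be the
universal $C^*$-algebra for the relation $bx=(s\cdot x)b$, where $b\in B_s$ and
$x\in P$. We show that
\[
C^*(\BB)\rtimes_\delta G\rtimes H
\ \cong\ (C_0(G)\rtimes H)\boxtimes\BB
\ \sim\ C_0(G/H)\boxtimes\BB
\ \cong\ C^*(\BB\times G/H).
\]
The two isomorphisms come from unwinding definitions. The equivalence holds
because $\boxtimes\,\BB$ preserves invariant full corners
(Lemma~\ref{corner}). The only imprimitivity bimodule we construct by hand
consists of scalar functions, and its inner product is visibly positive. No
direct integrals, quasi-invariant measures, equivalences of bundles, special
approximate identities or fixed-point algebras occur.

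The ingredients have antecedents. Lemma~\ref{corner} adapts the argument of
Combes \cite{Com} and Curto--Muhly--Williams \cite{CMW} for ordinary crossed
products; Abadie and Ferraro \cite{AF} prove a related result for equivalent
Fell bundles over groups. The algebra $P\boxtimes\BB$ is an elementary version
of the maximal twisted tensor product of Roy and Timmermann \cite{RT}, whose
minimal counterpart is shown to be Morita invariant in \cite{MRW}.
Lemma~\ref{scalar} is a case of Green's theorem \cite{Gr}, and Lemma~\ref{right}
is in essence Fell's description of systems of imprimitivity
\cite[VIII.18]{FD}. We prove all of these lemmas in full.

\subsection*{Conventions and standard facts}
Representations are nondegenerate, inner products are linear in the second
variable, and $[S]$ is the closed linear span of $S$. Haar measures are left
invariant, with modular functions $\Delta$ for $G$ and $\Delta_H$ for $H$. For a
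function on a left $G$-space, $(s\cdot\phi)(y)=\phi(s^{-1}y)$. We put
$A=C^*(\BB)$, and \emph{the letter $b$ always denotes an element of the fibre
$B_s$}. An upper semicontinuous Fell bundle over a group has continuous norm,
since $\|b\|^2=\|b^*b\|$ and $b^*b\in B_e$. Such bundles are therefore covered.

Besides the definitions of the algebras and elementary $C^*$-algebra and Hilbert
module theory, we use the following facts.

\begin{enumerate}
\item[(F1)] A representation of $\BB$ is a strongly continuous, fibrewise
linear, multiplicative, $*$-preserving map $\pi\colon\BB\to B(\HH)$ that is
nondegenerate on $B_e$. These correspond bijectively to representations of $A$
by $\pi(f)=\int\pi(f(s))\,ds$ for $f\in\Gamma_c(\BB)$. One recovers $\pi(b)$ by
regarding $b$ as a multiplier of $A$ \cite[VIII.13, VIII.17]{FD}.

\item[(F2)] The slice maps $\id\otimes\omega$, $\omega\in C^*(G)^*$, separate
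the points of $M(C\otimes C^*(G))$ for any $C^*$-algebra $C$. Let
$u_t\in M(C^*(G))$ be the canonical unitaries. The space $B(G)\subset C_b(G)$ of
functions $t\mapsto\omega(u_t)$ contains a dense subspace of $C_0(G)$
\cite[Appendix~A]{EKQR}.

\item[(F3)] If a projection $q\in M(C)$ is \emph{full}, meaning $[CqC]=C$, then
$qCq\sim C$ \cite[Chapter~3]{RW}.

\item[(F4)] Let $\BB$ act, fibrewise linearly and multiplicatively, on a space
with a positive semidefinite inner product, and suppose
$\ip{\zeta}{b\zeta'}=\ip{b^*\zeta}{\zeta'}$. Then
$\|b\zeta\|\le\|b\|\|\zeta\|$. Indeed, $\|b\|^21-b^*b=z^*z$ for some $z$ in
$B_e$ with a unit adjoined, so
$\|b\|^2\|\zeta\|^2-\|b\zeta\|^2=\|z\zeta\|^2$. The same holds for a
$C^*$-algebra in place of $\BB$.
\end{enumerate}

\section{Pairs and corners}

A \emph{$G$-algebra} is a $C^*$-algebra $P$ with a point-norm continuous action
of $G$. A \emph{$P$-pair} $(\nu,\pi)$ consists of representations of $P$ and
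$\BB$ on one Hilbert space such that
\begin{equation}\label{cov}
\pi(b)\nu(x)=\nu(s\cdot x)\pi(b)\qquad(b\in B_s,\ x\in P).
\end{equation}
Since $\nu$ is nondegenerate, \eqref{cov} then holds for all $x\in M(P)$.

\begin{lem}\label{span}
For every $P$-pair, $[\nu(P)\pi(A)]=[\pi(A)\nu(P)]$. Hence this space is a
$C^*$-algebra $C^*(\nu,\pi)$, and $\nu(M(P))$ consists of multipliers of it.
\end{lem}

\begin{proof}
Let $f\in\Gamma_c(\BB)$, $x\in P$ and $\varepsilon>0$. Choose a finite partition
of unity $(\chi_i)$ on the support of $f$, and points $s_i$, with
$\|s\cdot x-s_i\cdot x\|\le\varepsilon$ whenever $\chi_i(s)\ne0$.
By~\eqref{cov},
\[
\Bigl\|\pi(f)\nu(x)-\sum_i\nu(s_i\cdot x)\pi(\chi_if)\Bigr\|
\le\varepsilon\|f\|_1 .
\]
This gives one inclusion, and taking adjoints gives the other.
\end{proof}

Each pair defines a seminorm
$\sum x_i\otimes a_i\mapsto\|\sum\nu(x_i)\pi(a_i)\|$ on the algebraic tensor
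product $P\odot A$. Call a pair \emph{universal} if its seminorm dominates all
the others. Universal pairs exist: take the direct sum of one pair for each
seminorm that occurs. Define
\[
P\boxtimes\BB=C^*(\nu,\pi)\qquad\text{for a universal $P$-pair }(\nu,\pi).
\]
The choice does not matter. Given two universal pairs, the algebra of their
direct sum restricts isometrically onto the algebra of each.

The next lemma is the main step.

\begin{lem}\label{corner}
Let $R$ be a $G$-algebra and $q\in M(R)$ a $G$-invariant full projection. Then
$(qRq)\boxtimes\BB$ is isomorphic to a full corner of $R\boxtimes\BB$.
\end{lem}

\begin{proof}
For any $R$-pair $(\nu,\pi)$, the projection $\nu(q)$ commutes with $\pi$ by
\eqref{cov}. Restricting to its range gives a $qRq$-pair, the
\emph{compression} of $(\nu,\pi)$. Its seminorm is the restriction to
$qRq\odot A$ of the seminorm of $(\nu,\pi)$.

We claim that every $qRq$-pair $(\nu_0,\pi_0)$, on $\HH_0$ say, is unitarily
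equivalent to a compression. Give $Rq\odot\HH_0$ the usual positive semidefinite
inner product $\ip{x\otimes v}{y\otimes w}=\ip{v}{\nu_0(x^*y)w}$, and put
\[
\nu_1(r)(x\otimes v)=rx\otimes v,\qquad
\pi_1(b)(x\otimes v)=(s\cdot x)\otimes\pi_0(b)v .
\]
Both maps are multiplicative, they satisfy \eqref{cov}, and $\nu_1$ respects
adjoints. So does $\pi_1$, by \eqref{cov} for $(\nu_0,\pi_0)$:
\begin{align*}
\ip{x\otimes v}{\pi_1(b)(y\otimes w)}
&=\ip{v}{\nu_0(x^*(s\cdot y))\pi_0(b)w}\\
&=\ip{v}{\pi_0(b)\nu_0((s^{-1}\cdot x)^*y)w}
=\ip{\pi_1(b^*)(x\otimes v)}{y\otimes w}.
\end{align*}
By (F4) both extend to the Hausdorff completion. Their nondegeneracy and the
strong continuity of $\pi_1$ are clear on elementary tensors, because
$\|x\otimes v\|\le\|x\|\|v\|$. Thus $(\nu_1,\pi_1)$ is an $R$-pair. The range of
$\nu_1(q)$ is the closed span of the $x\otimes v$ with $x\in qRq$, and
$x\otimes v\mapsto\nu_0(x)v$ is a unitary from it onto $\HH_0$. By \eqref{cov}
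this unitary carries the compression to $(\nu_0,\pi_0)$, proving the claim.

Now let $(\nu,\pi)$ be a universal $R$-pair, and put $C=C^*(\nu,\pi)$ and
$Q=\nu(q)$. By the claim its compression is universal, so
\[
(qRq)\boxtimes\BB\cong[\nu(qRq)\pi(A)]=QCQ .
\]
By Lemma~\ref{span},
$[CQC]=[\pi(A)\nu(RqR)\pi(A)]=[\pi(A)\nu(R)\pi(A)]=C$.
\end{proof}

\section{The scalar equivalence}

Let $P_H=C_0(G)\rtimes H$, where $H$ acts by right translation. On the dense
subalgebra $C_c(H\times G)$ the operations are
\[
(xx')(h,t)=\int_Hx(k,t)\,x'(k^{-1}h,tk)\,dk,\qquad
x^*(h,t)=\Delta_H(h)^{-1}\overline{x(h^{-1},th)}.
\]
Left and right translations commute, so $(s\cdot x)(h,t)=x(h,s^{-1}t)$ makes
$P_H$ a $G$-algebra.

\begin{lem}\label{scalar}
There are a $G$-algebra $R$ and invariant full projections $p,q\in M(R)$ such
that $pRp\cong P_H$ and $qRq\cong C_0(G/H)$ as $G$-algebras.
\end{lem}

\begin{proof}
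Complete $C_c(G)$ to a Hilbert $C_0(G/H)$-module $X$, using pointwise
multiplication and
\[
\ip{\xi}{\eta}(tH)=\int_H\overline{\xi(th)}\,\eta(th)\,dh .
\]
The inner products have no common zero, so $X$ is full. Uniform convergence with
supports in a fixed compact set implies convergence in $X$. Hence left
translation is a continuous action of $G$ on $X$, and it satisfies
$\ip{s\cdot\xi}{s\cdot\eta}=s\cdot\ip{\xi}{\eta}$. Likewise $H$ acts
continuously on $X$ by the unitaries
$\xi\mapsto\Delta_H(h)^{1/2}\xi(\,\cdot\,h)$. These are covariant with
multiplication by $C_0(G)$, so we get a homomorphism
$\sigma\colon P_H\to\mathcal L(X)$ with
\[
(\sigma(x)\xi)(t)=\int_Hx(h,t)\,\xi(th)\,\Delta_H(h)^{1/2}\,dh
\qquad(x\in C_c(H\times G),\ \xi\in C_c(G)).
\]

For $\xi,\eta\in C_c(G)$ put
$\theta_{\xi,\eta}(h,t)=\Delta_H(h)^{-1/2}\xi(t)\overline{\eta(th)}$.
Substitution in the formulas above gives, for $x\in C_c(H\times G)$,
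\[
\sigma(\theta_{\xi,\eta})\zeta=\xi\ip{\eta}{\zeta},\quad
x\theta_{\xi,\eta}=\theta_{\sigma(x)\xi,\eta},\quad
\theta_{\xi,\eta}^*=\theta_{\eta,\xi},\quad
s\cdot\theta_{\xi,\eta}=\theta_{s\cdot\xi,s\cdot\eta}.
\]
The map $(h,t)\mapsto(t,th)$ is a homeomorphism of $H\times G$ onto a closed
subset of $G\times G$. By the Tietze and Stone--Weierstrass theorems, every
element of $C_c(H\times G)$ is therefore a uniform limit of sums of functions
$\theta_{\xi,\eta}$ supported in a fixed compact set. So the $\theta_{\xi,\eta}$
span a dense subspace of $P_H$, and $\sigma$ maps $P_H$ equivariantly onto
$\KK(X)$.

Next, with $\|\cdot\|_1$ the norm of $L^1(H,C_0(G))$,
\[
\|\theta_{\xi,\eta}\|^2=\|\theta_{\eta,\xi}\theta_{\xi,\eta}\|
=\|\theta_{\eta\ip{\xi}{\xi},\eta}\|\le\|\xi\|_X^2\,\|\theta_{\eta,\eta}\|_1 .
\]
Hence
$\|x\theta_{\xi,\eta}\|^2\le\|\sigma(x)\xi\|_X^2\,\|\theta_{\eta,\eta}\|_1$ for
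$x\in C_c(H\times G)$, and by continuity for all $x\in P_H$. If $\sigma(x)=0$,
it follows that $xP_H=0$, so $x=0$. Thus $P_H\cong\KK(X)$.

Take $R=\KK(X\oplus C_0(G/H))$, with the action induced by left translation on
both summands. The projections $p,q$ onto the summands are invariant and have
the required corners. They are full because both summands are full modules.
\end{proof}

\section{Identifying the two algebras}

We recognize $P\boxtimes\BB$ as follows. Let $C$ be a $C^*$-algebra, let
$P_0\subset P$ and $A_0\subset A$ be dense subspaces, and let
$\iota\colon P_0\odot A_0\to C$ be linear with dense range. Say that a
representation $L$ of $C$ and a $P$-pair $(\nu,\pi)$ \emph{match} if
\[
L(\iota(x\otimes a))=\nu(x)\pi(a)\qquad(x\in P_0,\ a\in A_0).
\]
\emph{If every representation matches a pair and every pair matches a
representation, then $C\cong P\boxtimes\BB$.} Indeed, a pair matching a faithful
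$L$ is then universal, and its algebra is $L(C)$.

\begin{lem}\label{left}
$A\rtimes_\delta G\rtimes_{\hat\delta|}H\cong P_H\boxtimes\BB$.
\end{lem}

\begin{proof}
We recall the definitions \cite[Appendix~A]{EKQR}. The coaction is given by
$\delta(b)=b\otimes u_s$. Let $w_G\in M(C_0(G)\otimes C^*(G))$ be the function
$t\mapsto u_t$. The representations of
$A\rtimes_\delta G=[j_G(C_0(G))j_A(A)]$ correspond to representations $\mu$ of
$C_0(G)$ and $\pi$ of $A$ such that
\begin{equation}\label{cocov}
(\pi\otimes\id)(\delta(a))=W(\pi(a)\otimes1)W^*\quad(a\in A),
\qquad\text{where }W=(\mu\otimes\id)(w_G).
\end{equation}
The dual action fixes $j_A(A)$ and acts on $j_G(C_0(G))$ by right translation.

Both sides of \eqref{cocov} are nondegenerate homomorphisms in $a$. So by (F1),
\eqref{cocov} is equivalent to
$(\pi(b)\otimes u_s)W=W(\pi(b)\otimes1)$ for all $b$. Slicing as in (F2), this
is equivalent to
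\[
\pi(b)\mu(s^{-1}\cdot\psi)=\mu(\psi)\pi(b)\qquad(b\in B_s,\ \psi\in B(G)).
\]
By density this implies \eqref{cov} for $C_0(G)$. Conversely, \eqref{cov}
extends to $C_b(G)\supset B(G)$. So \eqref{cocov} says exactly that $(\mu,\pi)$
is a $C_0(G)$-pair.

The representations of $A\rtimes_\delta G\rtimes H$ thus correspond to triples
$(\mu,U,\pi)$ in which $(\mu,U)$ is a covariant representation of $(C_0(G),H)$
and
\[
\pi(b)\mu(\phi)=\mu(s\cdot\phi)\pi(b),\qquad \pi(b)U_h=U_h\pi(b).
\]
The representations of $P_H$ are the integrated forms $\nu=\mu\rtimes U$. The
two displayed relations are \eqref{cov} for the canonical multipliers $\phi$ and
$h$ of $P_H$, and by integration they imply \eqref{cov} on $P_H$. So the triples
are precisely the $P_H$-pairs. Finally, for $g\in C_c(H)$, the representation
given by a triple sends the element $h\mapsto g(h)j_G(\phi)j_A(a)$ to
\[
\mu(\phi)\pi(a)U(g)=\nu(g\otimes\phi)\pi(a).
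\]
These elements span a dense subspace, so representations and pairs match, with
$P_0=C_c(H)\odot C_0(G)$ and $A_0=A$.
\end{proof}

Now let $Y$ be a locally compact Hausdorff $G$-space. We recall the definition
of $C^*(\BB\times Y)$. The arrow $(s,y)$ of the groupoid $G\times Y$ goes from
$y$ to $sy$, the fibre over it is $B_s$, and the Haar system comes from Haar
measure on $G$. To get the usual crossed-product formulas, replace a section $f$
by $F(s,y)=\Delta(s)^{-1/2}f(s,s^{-1}y)$. Then $\Gamma_c(\BB\times Y)$ becomes
the space $\DD$ of continuous compactly supported maps
$F\colon G\times Y\to\BB$ with $F(s,y)\in B_s$, where
\begin{gather*}
(F*F')(s,y)=\int_GF(t,y)F'(t^{-1}s,t^{-1}y)\,dt,\\
F^*(s,y)=\Delta(s)^{-1}F(s^{-1},s^{-1}y)^*,\\
\|F\|_I=\max\Bigl\{\sup_y\int_G\Delta(s)^{1/2}\|F(s,y)\|\,ds,\
\sup_y\int_G\Delta(s)^{-1/2}\|F(s,sy)\|\,ds\Bigr\}.
\end{gather*}
By definition \cite[\S1]{MW}, $C^*(\BB\times Y)$ is the completion of $\DD$
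whose representations are the $\|\cdot\|_I$-contractive representations of
$\DD$.

Convergence \emph{in $\DD$} will mean uniform convergence with supports
eventually in a fixed compact set. It implies convergence in $\|\cdot\|_I$. By
compactness, a jointly continuous family of sections whose supports lie locally
in a fixed compact set is continuous in the uniform norm. This applies to
$y\mapsto F(\cdot,y)$. A partition of unity on $Y$ therefore shows that the
sections
\[
(\phi\otimes f)(s,y)=\phi(y)f(s)\qquad(\phi\in C_c(Y),\ f\in\Gamma_c(\BB))
\]
span a dense subspace of $\DD$.

\begin{lem}\label{right}
$C^*(\BB\times Y)\cong C_0(Y)\boxtimes\BB$.
\end{lem}

\begin{proof}
We show that representations and pairs match through
\begin{equation}\label{match}
L(\phi\otimes f)=\nu(\phi)\pi(f).
\end{equation}

\emph{From a representation to a pair.} Let $L$ be a representation on $\HH$.
Let $C_0(Y)$ and $\BB$ act on $\DD$ by
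\[
(\phi F)(t,y)=\phi(y)F(t,y),\qquad (bF)(t,y)=b\,F(s^{-1}t,s^{-1}y).
\]
These actions are multiplicative, and $b(\phi F)=(s\cdot\phi)(bF)$. From
\[
(F^**F')(r,y)=\int_GF(t,ty)^*F'(tr,ty)\,dt
\]
and left invariance we get $(\phi F)^**F'=F^**(\bar\phi F')$ and
$(bF)^**F'=F^**(b^*F')$. Apply (F4) to $\DD\odot\HH$, with the inner product
pulled back along $F\otimes v\mapsto L(F)v$. This yields bounded operators on
$\HH$ with
\[
\nu(\phi)L(F)=L(\phi F),\qquad\pi(b)L(F)=L(bF).
\]
The maps $\nu$ and $\pi$ are multiplicative and $*$-preserving, and they satisfy
\eqref{cov}. Since $b\mapsto bF$ is continuous into $\DD$, the map $\pi$ is
strongly continuous.

We have $(\phi\otimes f)*F=\int\phi\,(f(s)F)\,ds$, an integral in the Banach
space of sections supported in one compact set. Applying $L$, which is bounded
on that space, gives \eqref{match}. Since $L$ is nondegenerate, \eqref{match}
shows that $\nu$ is nondegenerate. So is $\pi$: if $\pi(B_e)v=0$, then
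$\pi(b)v=0$ for all $b$, hence $L(\DD)v=0$ and $v=0$.

\emph{From a pair to a representation.} Let $(\nu,\pi)$ be a pair. For
$c\in C_0(Y,B_s)$ and $c'\in C_0(Y,B_t)$, put $(cc')(y)=c(y)c'(s^{-1}y)$ and
$c^*(y)=c(sy)^*$. On the dense subspaces $C_0(Y)\odot B_s$ define
$\Pi(\phi\otimes b)=\nu(\phi)\pi(b)$. By \eqref{cov},
\begin{equation}\label{Pi}
\Pi(cc')=\Pi(c)\Pi(c'),\qquad\Pi(c^*)=\Pi(c)^*.
\end{equation}
For $s=e$ the map $\Pi$ is contractive, because
$C_0(Y,B_e)=C_0(Y)\otimes_{\max}B_e$. Hence for every $s$ we have
$\|\Pi(c)\|^2=\|\Pi(c^*c)\|\le\|c\|_\infty^2$. So $\Pi$ extends contractively to
each $C_0(Y,B_s)$, and \eqref{Pi} persists.

For $F\in\DD$ write $F_s=F(s,\cdot)$. The map $s\mapsto\Pi(F_s)$ is strongly
continuous when $F=\phi\otimes f$, and so for all $F$ by density. Put
\[
L(F)=\int_G\Pi(F_s)\,ds .
\]
We have $(F*F')_s=\int F_tF'_{t^{-1}s}\,dt$ and
$(F^*)_s=\Delta(s)^{-1}(F_{s^{-1}})^*$. Thus \eqref{Pi} and Fubini's theorem
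show that $L$ is a $*$-homomorphism. It satisfies \eqref{match}, so it is
nondegenerate.

It remains to bound $L$. Let $k_s(y)=\|F(s,y)\|$. For fixed $s$ and
$\varepsilon>0$ put $m=(k_s+\varepsilon)^{1/2}\in C_b(Y)$. By \eqref{cov},
\[
\Pi(F_s)=\nu(m)\,\Pi(F_s/m^2)\,\nu(s^{-1}\cdot m),
\]
and the middle factor is a contraction. Letting $\varepsilon\to0$ gives
\[
|\ip{w}{\Pi(F_s)v}|\le
\ip{w}{\nu(k_s)w}^{1/2}\,\ip{v}{\nu(s^{-1}\cdot k_s)v}^{1/2}.
\]
For unit vectors $v,w$, the Cauchy--Schwarz inequality now yields
\begin{align*}
|\ip{w}{L(F)v}|^2
&\le\Bigl\langle w,\nu\Bigl(\int\Delta(s)^{1/2}k_s\,ds\Bigr)w\Bigr\rangle
\Bigl\langle v,\nu\Bigl(\int\Delta(s)^{-1/2}\,s^{-1}\cdot k_s\,ds\Bigr)v
\Bigr\rangle\\
&\le\|F\|_I^2 .\qedhere
\end{align*}
\end{proof}

\section{Proof of the theorem}

Take $R,p,q$ from Lemma~\ref{scalar}. By Lemmas \ref{left} and~\ref{right},
\[
C^*(\BB)\rtimes_\delta G\rtimes_{\hat\delta|}H\cong(pRp)\boxtimes\BB,
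\qquad
C^*(\BB\times G/H)\cong(qRq)\boxtimes\BB .
\]
By Lemma~\ref{corner}, both algebras are isomorphic to full corners of
$R\boxtimes\BB$. By (F3) they are Morita equivalent. \qed

\begin{rem}
Let $N$ be a closed normal subgroup of $G$. The restricted coaction of $G/N$ is
given by $\delta|(b)=b\otimes u_{sN}$. The slicing argument of
Lemma~\ref{left}, applied to $G/N$, shows that its covariant representations are
exactly the $C_0(G/N)$-pairs. Lemma~\ref{right} then gives
$C^*(\BB)\rtimes_{\delta|}G/N\cong C^*(\BB\times G/N)$. This recovers the
isomorphism of \cite[Theorem~3.2]{KMQW} and, for $N=\{e\}$, that of
\cite[Theorem~5.1]{KMQW1}.
\end{rem}

\end{document}
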